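\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{On scalar majorants for linearly unstable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp criterion of Gallay, Texier and
Zumbrun for nonlinear instability at the linear rate, for maps whose
derivative at a fixed point is a normal operator. The distance between
a nonlinear orbit and the corresponding linear orbit is bounded by the
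same distance for a one-dimensional map, and the initial point is
chosen using only the definition of the operator norm. No approximate
eigenvector, Duhamel formula or bootstrap argument is needed. The
one-dimensional computation, with a sign reversed, also shows that the
criterion is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Lyapunov's method of linearization predicts that an equilibrium is
unstable when the linearized system has exponentially growing
solutions. In infinite dimensions, and without a gap in the spectrum,
this prediction has to be supported by a quantitative assumption on the
nonlinear terms. Gallay, Texier and Zumbrun \cite{GTZ} found the exact
assumption under which the linear growth rate survives, when the
linearized operator is normal. The purpose of this note is to reduce
their theorem to an elementary fact about sequences of positive numbers.

\subsection{Formulation of the problem}

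Let $(B,|\cdot|)$ be a real or complex Banach space. We study the
iteration
\begin{equation}\label{de}
  u_{n+1} \,=\, \cF(u_n)\,, \qquad n \ge 0\,,
\end{equation}
of a map $\cF : B \to B$ which is close to a bounded linear operator
$L$, in the sense that
\begin{equation}\label{rem}
  |\cF(u) - Lu| \,\le\, \alpha(|u|)\,|u| \qquad \hbox{for } |u| \le a\,.
\end{equation}
Throughout, $a > 0$ and $\alpha : [0,a] \to [0,\infty)$ is
nondecreasing. We write $\|L\|$ for the operator norm and
$r(L) = \lim \|L^n\|^{1/n} = \inf \|L^n\|^{1/n}$ for the spectral
radius. The notion of instability is that of
\cite[Definition~1.2]{GTZ}.

\begin{definition}\label{def}
The origin is {\em exponentially unstable at rate} $\rho > 1$ if there
are constants $\e, C > 0$ with the following property. For every
$\delta > 0$, some solution of \eqref{de} with $0 < |u_0| \le \delta$
obeys $|u_n| \ge C\rho^n|u_0|$ at each time $n$ for which
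$u_0,\dots,u_n$ all have norm at most $\e$.
\end{definition}

Such a solution must leave the ball of radius $\e$, so the origin is
then unstable in the sense of Lyapunov.

\begin{problem}\label{prob}
{\em Let $L$ be a normal operator in a Hilbert space, with $r(L) > 1$.
For which functions $\alpha$ does \eqref{rem} force exponential
instability at the rate $r(L)$?}
\end{problem}

\subsection{Earlier results}

Three results form the background of this note.

\smallskip
(1) The {\it theorem of Rutman, Daleckii and Henry}
\cite[Theorem~VII.2.3]{DK}, \cite[Theorem~5.1.5]{He}. If
$\alpha(s) = bs^p$ with $p > 0$, the origin is unstable as soon as
$r(L) > 1$, for any bounded operator $L$.

\smallskip
(2) The {\it criterion of Gallay, Texier and Zumbrun}, which answers
Problem~\ref{prob}. For normal $L$ with $r(L) > 1$, instability at the
rate $r(L)$ holds under the Dini condition
\begin{equation}\label{dini}
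  \int_0^a \frac{\alpha(s)}{s}\dd s \,<\, \infty\,,
\end{equation}
and a scalar example shows that this condition cannot be weakened
\cite[Propositions~4.1 and~4.3]{GTZ}. Their proof of sufficiency
follows Henry. An upper bound on the orbit is first obtained from the
Duhamel formula by a bootstrap argument. A spectral value $\lambda$ of
maximal modulus and a resolvent estimate then produce an approximate
eigenvector, on which $L^n - \lambda^n$ is estimated. A second use of
the Duhamel formula gives the lower bound. The same paper contains
another proof, which combines the spectral theorem with an invariant
region \cite[Proposition~4.5]{GTZ} and reaches the rates
$\rho < r(L)$. We know of no other proof of the criterion.

\smallskip
(3) The {\it counterexamples of Rodrigues and Sol\`a-Morales}
\cite{RS1,RS2}. A fixed point of a $C^1$ map in a Hilbert space can be
asymptotically stable although $r(L) > 1$, and in \cite{RS1} this
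happens even under \eqref{dini}. Some hypothesis on $L$ is therefore
needed in (2).

\subsection{Remarks on the proof}

We prove both halves of (2), as Propositions~\ref{main} and~\ref{sharp}.

\smallskip
(4) The argument rests on two observations. Let $r = r(L) = \|L\|$.
First, the scalar map $f(s) = rs + \alpha(s)s$ is the worst case for the
linearization error:
\begin{equation}\label{idea}
  |\cF^n(u) - L^n u| \,\le\, f^n(|u|) - r^n|u|\,,
\end{equation}
wherever the right-hand side is defined. This inequality requires
neither \eqref{dini} nor any smallness of $\alpha$. The Dini condition
is applied only to the scalar orbit, which grows geometrically by its
very definition, so there is no a priori bound to assume and recover.
Second, the linear orbit need not keep a fixed direction, because only
its norm matters. Any vector which nearly attains $\|L^N\|$, where $N$
is the exit time of the scalar orbit, is a suitable initial point. This
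removes the spectral part of the proof.

\smallskip
(5) The tools themselves are classical. Inequality \eqref{idea} is an
instance of Cauchy's method of majorants. The behavior of the ratios
$f^n(s)/r^n$ is a form of the old question of convergence of Koenigs
sequences, see \cite{Se,DF}. Initial data of nearly maximal
amplification over a given time are familiar from nonmodal stability
theory \cite{TE}. From \cite{GTZ} we take the comparison of
\eqref{dini} with a series, the product formula for the scalar example,
and the remark that normality enters only through the identity
$\|L\| = r(L)$ \cite[Remark~4.2]{GTZ}. We rely on that identity, and do
not claim a new proof of (1) for general operators.

\smallskip
Section~\ref{sec:main} contains the proof of instability and
Section~\ref{sec:sharp} the proof of sharpness. In
Section~\ref{sec:prod}, which is not needed for the criterion, we show
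that a similar computation replaces the invariant region of \cite{GTZ}.

\section{Instability at the linear rate}\label{sec:main}

In this section and the next, we assume that
\begin{equation}\label{norm}
  \|L\| \,=\, r(L) \,=:\, r \,>\, 1\,, \qquad \hbox{so that}\quad
  \|L^n\| \,=\, r^n \quad \hbox{for all } n \ge 0\,.
\end{equation}
Every normal operator with $r(L) > 1$ satisfies \eqref{norm}; the
standard proof is recalled in Section~\ref{sec:app}. Since $\alpha$ is
monotone, the integral test gives, for $\theta > 1$ and
$0 < \eta \le a$,
\begin{equation}\label{test}
  \sum_{j \ge 1} \alpha(\theta^{-j}\eta) \,\le\,
  \frac{1}{\ln\theta}\int_0^\eta \frac{\alpha(s)}{s}\dd s \,\le\,
  \sum_{j \ge 0} \alpha(\theta^{-j}\eta)\,.
\end{equation}
Thus \eqref{dini} is equivalent to the convergence of the last series.
When it holds, the sum is as small as we please for
$\eta = \theta^{-m}a$ with $m$ large.

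\begin{proposition}\label{main}
Under assumptions \eqref{rem}, \eqref{dini} and \eqref{norm}, the
origin is exponentially unstable at the rate $r(L)$.
\end{proposition}

\begin{proof}
Fix $\eta \in (0,a]$ with
$\sum_{j \ge 0}\alpha(r^{-j}\eta) \le \ln(5/4)$. Given
$\delta \in (0,\eta]$, define
\[
  s_0 \,=\, \delta\,, \qquad s_{n+1} \,=\, r s_n + \alpha(s_n)s_n\,,
\]
and stop at the first index $N$ with $s_N > \eta$. Since
$s_{n+1} \ge r s_n$, this index exists, and
$s_{N-1-j} \le r^{-j}\eta$ for $0 \le j < N$. Hence, for $n \le N$,
\begin{equation}\label{scalar}
  \frac{s_n}{r^n\delta} \,=\, \prod_{0 \le k < n}
  \Bigl(1 + \frac{\alpha(s_k)}{r}\Bigr) \,\le\,
  \exp\Bigl(\sum_{j \ge 0}\alpha(r^{-j}\eta)\Bigr) \,\le\, \frac54\,.
\end{equation}

Every solution of \eqref{de} with $|u_0| = \delta$ satisfies
\begin{equation}\label{comp}
  |u_n - L^n u_0| \,\le\, s_n - r^n\delta\,, \qquad 0 \le n \le N\,.
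\end{equation}
This is trivial for $n = 0$. If it holds for some $n < N$, then
$|u_n| \le s_n \le a$, and \eqref{rem} gives
\[
  |u_{n+1} - L^{n+1}u_0| \,\le\, r(s_n - r^n\delta) + \alpha(s_n)s_n
  \,=\, s_{n+1} - r^{n+1}\delta\,.
\]

As $\|L^N\| = r^N$, we can pick $u_0$ with $|u_0| = \delta$ and
$|L^N u_0| \ge \frac34 r^N\delta$. For $n \le N$ we have
$|L^n u_0| \ge r^{n-N}|L^N u_0| \ge \frac34 r^n\delta$, so by
\eqref{scalar} and \eqref{comp},
\[
  |u_n| \,\ge\, \tfrac34 r^n\delta - \tfrac14 r^n\delta
  \,=\, \tfrac12 r^n|u_0|\,, \qquad 0 \le n \le N\,.
\]
In particular $|u_N| \ge \frac25 s_N > \frac25\eta$.
Definition~\ref{def} is therefore satisfied with $\rho = r$,
$C = \frac12$ and $\e = \frac25\eta$.
\end{proof}

\begin{remark}
The space $B$ is never complexified and no continuity of $\cF$ is used.
The map may also depend on $n$, provided \eqref{rem} holds uniformly.
Replacing $\frac54$ and $\frac34$ by $1+\kappa$ and $1-\kappa$, with
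$0 < \kappa < \frac12$, gives $C = 1-2\kappa$, which is as close to $1$
as desired.
\end{remark}

\begin{remark}
It is enough that $r = r(L) > 1$ and
$M = \sup_n r^{-n}\|L^n\| < \infty$, as is the case for unstable
operators similar to normal ones. Indeed, the norm
$|u|_* = \sup_n r^{-n}|L^n u|$ satisfies $|u| \le |u|_* \le M|u|$. In
that norm \eqref{norm} holds, and so does \eqref{rem} with $M\alpha$ in
place of $\alpha$. Returning to the original norm divides $C$ and $\e$
by $M$.
\end{remark}

\section{Sharpness of the integrability condition}\label{sec:sharp}

We now reverse the sign of the nonlinear term in the scalar recursion.
Let $L$ be any operator satisfying \eqref{norm}, and let
$\cF : B \to B$ be any map such that
\begin{equation}\label{damped}
  \cF(u) \,=\, \Bigl(1 - \frac{\alpha(|u|)}{r}\Bigr)Lu \qquad
  \hbox{for } |u| \le a\,.
\end{equation}
Then \eqref{rem} holds. For $B = \R$ and $Lu = ru$, this is the example
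of \cite[Proposition~4.3]{GTZ}.

\begin{proposition}\label{sharp}
Suppose that $\alpha(s) \to 0$ as $s \to 0$. If the origin is
exponentially unstable at the rate $r$ for the map \eqref{damped}, then
$\alpha$ satisfies \eqref{dini}.
\end{proposition}

\begin{proof}
Take $\e$ and $C$ from Definition~\ref{def}. We may decrease $\e$ so
that $\e \le a$ and $\alpha(\e) \le r$. Given $\delta \in (0,\e]$, let
$(u_n)$ be a solution as in that definition, put $s_n = |u_n|$, and let
$N$ be the first index with $s_N > \e$. For $n < N$ we have
$s_{n+1} \le (r - \alpha(s_n))s_n \le r s_n$, so that
$s_{N-j} > r^{-j}\e$ for $1 \le j \le N$. Consequently
\[
  C \,\le\, \frac{s_{N-1}}{r^{N-1}s_0} \,\le\,
  \prod_{0 \le k < N-1}\Bigl(1 - \frac{\alpha(s_k)}{r}\Bigr) \,\le\,
  \exp\Bigl(-\frac1r\sum_{j=2}^{N}\alpha(r^{-j}\e)\Bigr)\,.
\]
Since $\delta \ge s_0 > r^{-N}\e$, we have $N \to \infty$ as
$\delta \to 0$. Thus $\sum_{j \ge 2}\alpha(r^{-j}\e) \le r\ln(1/C)$,
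and \eqref{dini} follows from \eqref{test} with $\theta = r$ and
$\eta = r^{-2}\e$.
\end{proof}

Together, Propositions~\ref{main} and~\ref{sharp} show that
\eqref{dini} is the answer to Problem~\ref{prob} for each individual
operator $L$, among functions $\alpha$ that tend to zero at the origin.

\section{A variant for product systems}\label{sec:prod}

Let $B_1 \neq \{0\}$ and $B_2$ be Banach spaces, and give
$B_1 \times B_2$ the maximum norm. Following \cite{GTZ}, consider the
system
\begin{equation}\label{prod}
  v_{n+1} \,=\, L_1 v_n + \cN_1(v_n,w_n)\,, \qquad
  w_{n+1} \,=\, L_2 w_n + \cN_2(v_n,w_n)\,,
\end{equation}
where $\cN_1,\cN_2$ vanish at the origin and the bounded operators
$L_1,L_2$ satisfy $|L_1v| \ge \rho|v|$ and $|L_2w| \le \rho|w|$ for
some $\rho > 1$. The nonlinear terms are controlled only in a cone:
\begin{equation}\label{cone}
  |\cN_1(v,w)| + |\cN_2(v,w)| \,\le\, \alpha(|v|)\,|v| \qquad
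  \hbox{if } 0 < |v| \le a \hbox{ and } |w| \le |v|\,.
\end{equation}
Under \eqref{dini}, instability is proved in
\cite[Proposition~4.5]{GTZ} by solving a functional inequality for the
boundary of an invariant region. The product used in
Section~\ref{sec:sharp} gives it directly, and at the full rate $\rho$.

\begin{proposition}\label{prodprop}
If \eqref{cone} and \eqref{dini} hold, the origin of \eqref{prod} is
exponentially unstable at the rate $\rho$.
\end{proposition}

\begin{proof}
Fix $\theta \in (1,\rho)$, and then $\eta \in (0,a]$ with
$\sum_{j \ge 0}\alpha(\theta^{-j}\eta) \le \min(\frac12,\rho-\theta)$.
Start from $w_0 = 0$ and any $v_0$ with $0 < |v_0| \le \eta$. Write
$s_k = |v_k|$, $q_k = |w_k|/|v_k|$ and $p_k = 1 - \alpha(s_k)/\rho$.
If $0 < s_k \le \eta$ and $q_k \le 1$, then \eqref{cone} yields
\[
  s_{k+1} \,\ge\, \rho p_k s_k \,\ge\, \theta s_k\,, \qquad
  1 + q_{k+1} \,\le\, 1 + \frac{\rho q_k + \alpha(s_k)}{\rho - \alpha(s_k)}
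  \,=\, \frac{1+q_k}{p_k}\,.
\]
Suppose that these hypotheses hold for all $k < n$. Then
$s_{n-1-j} \le \theta^{-j}\eta$ for $0 \le j < n$, hence
\[
  p_0\cdots p_{n-1} \,\ge\, 1 - \sum_{j \ge 0}\alpha(\theta^{-j}\eta)
  \,\ge\, \frac12\,.
\]
As $q_0 = 0$, it follows that $q_n \le 1$ and
$s_n \ge \frac12\rho^n s_0 > 0$. By induction, both bounds persist up
to the first time at which $s_n > \eta$. This is the claim, with
$\e = \eta$ and $C = \frac12$.
\end{proof}

\section{Appendix: Powers of a normal operator}\label{sec:app}

For completeness, we recall why $\|L\| = r(L)$ for a normal operator
$L \neq 0$ in a real or complex Hilbert space. Normality gives
$|L^*x| = |Lx|$ for all $x$, so that, for $n \ge 1$,
\[
  |L^n u|^2 \,=\, \langle L^{n-1}u, L^*L^n u\rangle \,\le\,
  |L^{n-1}u|\,|L^{n+1}u|\,.
\]
Therefore $\|L^n\|^2 \le \|L^{n-1}\|\,\|L^{n+1}\|$. If
$\|L^k\| = \|L\|^k$ for all $k \le n$, this shows that
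$\|L^{n+1}\| \ge \|L\|^{n+1}$, and the opposite inequality is always
true. Hence $\|L^n\| = \|L\|^n$ for every $n$, and $r(L) = \|L\|$.

\begin{thebibliography}{GTZ}

\bibitem[DK]{DK} Ju.~L. Daleckii and M.~G. Krein, {\em Stability of
solutions of differential equations in Banach space}, Translations of
Mathematical Monographs {\bf 43}, American Mathematical Society, 1974.

\bibitem[DF]{DF} D.~J. Dewsnap and P. Fischer, Convergence of Koenigs'
sequences, {\em Real Anal. Exchange} {\bf 28} (2002/03), 111--120.

\bibitem[GTZ]{GTZ} Th. Gallay, B. Texier and K. Zumbrun, On nonlinear
stabilization of linearly unstable maps, {\em J. Nonlinear Sci.}
{\bf 27} (2017), 1641--1666. Statements are numbered as in
arXiv:1606.07573.

\bibitem[He]{He} D. Henry, {\em Geometric theory of semilinear
parabolic equations}, Lecture Notes in Mathematics {\bf 840}, Springer,
1981.

\bibitem[RS1]{RS1} H.~M. Rodrigues and J. Sol\`a-Morales, An example on
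Lyapunov stability and linearization, arXiv:1902.02111 (2019).

\bibitem[RS2]{RS2} H.~M. Rodrigues and J. Sol\`a-Morales, A new example
on Lyapunov stability, arXiv:2011.02936 (2020).

\bibitem[Se]{Se} E. Seneta, On Koenigs' ratios for iterates of real
functions, {\em J. Austral. Math. Soc.} {\bf 10} (1969), 207--213.

\bibitem[TE]{TE} L.~N. Trefethen and M. Embree, {\em Spectra and
pseudospectra}, Princeton University Press, 2005.

\end{thebibliography}

\end{document}
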